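\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sect}{\mathfrak{S}}

\begin{document}

\title{Cup Products and the Virtual Cohomology of $\SL_3(\Z[t])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goroff's theorem that $H^2(\Gamma;\Q)$ is infinite dimensional for a certain congruence subgroup $\Gamma$ of $\SL_3(\Z[t])$. It consists of one cup product and one Mayer--Vietoris step over Soul\'e's fundamental domain, and it also applies to $\SL_3(\Z[t])$ itself.
\end{abstract}

\maketitle

\section{Introduction}

The group $\SL_3(\Z[t])$ is finitely generated, by work of Suslin \cite{Sus}. Krsti\'c and McCool \cite{KM} show that it has no finite presentation, and Bux, Mohammadi, and Wortman \cite{BMW} show that it fails to be $FP_2$. In related work, Wendt \cite{Wen} shows that the homology of elementary groups of rank two is not homotopy invariant.

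In \cite{Gor}, Goroff detects the failure of $FP_2$ in rational cohomology. Let $\Gamma$ be the finite index subgroup of matrices in $\SL_3(\Z[t])$ that are congruent to the identity modulo the ideal $(3,t)$. This paper gives a new proof of his result:

\begin{maintheorem}\label{thm:main}
The vector space $H^2(\Gamma;\Q)$ has infinite dimension.
\end{maintheorem}

The proof in \cite{Gor} follows a plan of Wortman \cite{Wort} and of Cesa and Kelly \cite{CK}. It builds a $2$-connected $\Gamma$-complex, obtains cycles in the quotient from large disks in a Euclidean building, and returns to $\Gamma$ through a spectral sequence. We need none of these steps. Our cycles are the tori spanned by pairs of the commuting matrices
\[
u_i=\begin{pmatrix}1&t^i&0\\0&1&t^i\\0&0&1\end{pmatrix},\qquad i\ge2.
\]
They are detected by the cup product of a coefficient of the $(1,2)$ entry with a coefficient of the $(2,3)$ entry. At first this product is defined only on one cusp of a $K(\Gamma,1)$. But the boundary of the cusp has two sides, and one factor vanishes on each, so the product extends by zero. Apart from textbook topology, we use only the contractibility of the building and Soul\'e's fundamental domain \cite{Sou}, both of which \cite{Gor} also uses.

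Several ingredients have earlier sources. The product of two superdiagonal coefficients appears in \cite{CK} and \cite{Gor}, following \cite{Wort}, as a cochain on a quotient of the link of a vertex. In rank one, Knudson \cite{Knu} studies $\SL_2(\Z[t])$ using commuting unipotent matrices and the Mayer--Vietoris sequence of Nagao's amalgam. The vanishing of our product on the boundary is the classical cup length argument from Lusternik--Schnirelmann theory.

Run in a different cusp, the same proof gives more.

\begin{maintheorem}\label{thm:general}
Let $n\ge2$ and $d\ge n-1$. Then $H^d(\Delta;\Q)$ has infinite dimension for every finite index subgroup $\Delta$ of $\SL_n(\Z[t])$, including the whole group.
\end{maintheorem}

For $\Delta=\SL_3(\Z[t])$ and $d=2$ this is the statement announced in \cite{CK}, whose cocycles vanish according to \cite[Remark 9.7]{Gor}. The case $d=n-1$ recovers the theorem of \cite{BMW} that $\SL_n(\Z[t])$ is not $FP_{n-1}$.

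\subsection{Outline of Paper}
Section~\ref{sec:prelim} collects the facts about the building that we need. In Section~\ref{sec:space}, we construct a classifying space and locate the cusp in it. In Section~\ref{sec:local}, we define degree one classes on the cusp, and in Section~\ref{sec:global}, we extend their products to the whole space. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and then Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

All cohomology has coefficients in $\Q$. Let $G=\SL_3(\Q[t])$, let $B$ be its upper triangular subgroup, and let $U<B$ consist of the unipotent matrices. The diagonal entries of an element of $B$ are units of $\Q[t]$, so they are nonzero constants. For a subgroup $\Lambda$ of $G$, write $B(\Lambda)=B\cap\Lambda$.

The Euclidean building $X$ of $\SL_3(\Q((t^{-1})))$ is a contractible simplicial complex, and $G$ acts on it preserving the types of vertices \cite{Build}. Let $x_0$ be the vertex with stabilizer $\SL_3(\Q[[t^{-1}]])$. The points
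\[
x_{p,q}=\diag(t^{p+q},t^q,1)\cdot x_0,\qquad p,q\in\Z_{\ge0},
\]
are the vertices of a sector $\Sect$. We identify $\Sect$ with the quadrant $[0,\infty)^2$, triangulated by the lines on which $p$, $q$, or $p+q$ is an integer.

\begin{theorem}[Soul\'e {\cite[Theorem 1]{Sou}}]\label{thm:soule}
Each $G$-orbit of simplices of $X$ contains exactly one simplex of $\Sect$.
\end{theorem}

In particular, there is a $G$-invariant simplicial retraction $\rho\colon X\to\Sect$.

Put $(m_1,m_2,m_3)=(p+q,q,0)$. Conjugating the stabilizer of $x_0$ shows that $g\in G$ fixes $x_{p,q}$ if and only if $\deg g_{kl}\le m_k-m_l$ for all $k,l$, where $\deg0=-\infty$. So for $p,q\ge1$,
\begin{equation}\label{eq:stab}
g\cdot x_{p,q}=x_{p,q}\quad\Longrightarrow\quad g\in B,\quad \deg g_{12}\le p,\quad \deg g_{23}\le q.
\end{equation}

The next observation is Goroff's reason for choosing $\Gamma$.

\begin{lemma}\label{lem:gamma}
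$B(\Gamma)\subseteq U$.
\end{lemma}

\begin{proof}
A diagonal entry of an element of $B(\Gamma)$ is a unit of $\Z[t]$, hence $\pm1$, and it is congruent to $1$ modulo $3$.
\end{proof}

\section{Construction of a Classifying Space}\label{sec:space}

In this section and the next two, $\Lambda$ is any subgroup of $G$ with $B(\Lambda)\subseteq U$. Only $\Lambda=\Gamma$ is needed for Theorem~\ref{thm:main}.

Let $E$ be the universal cover of a $K(\Lambda,1)$ complex. The diagonal action of $\Lambda$ freely permutes the cells of the contractible complex $E\times X$, so
\[
M=\Lambda\backslash(E\times X)
\]
is also a $K(\Lambda,1)$. Each subcomplex $T\subseteq\Sect$ gives a subcomplex
\[
M(T)=\Lambda\backslash(E\times G\cdot T)
\]
of $M$. Since $G\cdot T=\rho^{-1}(T)$, the assignment $T\mapsto M(T)$ preserves unions and intersections.

\begin{lemma}\label{lem:disjoint}
If a subgroup $H\le G$ contains the $G$-stabilizer of every vertex of $T$, then $G\cdot T$ is the disjoint union of the subcomplexes $gH\cdot T$ for $gH\in G/H$.
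\end{lemma}

\begin{proof}
If $g\cdot T$ meets $g'\cdot T$, then $gx=g'x'$ for some vertices $x,x'$ of $T$. Theorem~\ref{thm:soule} gives $x=x'$, so $g^{-1}g'\in H$.
\end{proof}

We cut $\Sect$ into the two subcomplexes
\[
S=\{(p,q)\in\Sect\mid\min(p,q)\ge1\},\qquad S'=\{(p,q)\in\Sect\mid\min(p,q)\le1\}.
\]
Their intersection is the union of the rays
\[
R_1=\{1\}\times[1,\infty),\qquad R_2=[1,\infty)\times\{1\}.
\]
By \eqref{eq:stab}, Lemma~\ref{lem:disjoint} applies with $T=S$ and $H=B$. The group $\Lambda$ permutes the resulting pieces of $G\cdot S$, and the stabilizer of $B\cdot S$ is $B(\Lambda)$. Hence the \emph{cusp}
\[
W=B(\Lambda)\backslash(E\times B\cdot S)
\]
is an open and closed subcomplex of $M(S)$. Its two \emph{sides} are
\[
W_k=W\cap M(R_k)=B(\Lambda)\backslash(E\times B\cdot R_k),\qquad k=1,2.
\]

\section{Local Classes}\label{sec:local}

For $u\in U$, let $a_i(u)$ and $b_i(u)$ be the coefficients of $t^i$ in $u_{12}$ and $u_{23}$ respectively. These are homomorphisms $U\to\Q$. As $B(\Lambda)\subseteq U$, they are elements of $H^1(B(\Lambda))$. We pull them back along the projection $\pi\colon W\to B(\Lambda)\backslash E$, whose target is a $K(B(\Lambda),1)$, to obtain
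\[
\alpha_i=\pi^*a_i,\quad\beta_i=\pi^*b_i\quad\text{in }H^1(W).
\]

\begin{lemma}\label{lem:vanish}
If $i\ge2$, then $\alpha_i$ restricts to zero on $W_1$, and $\beta_i$ restricts to zero on $W_2$.
\end{lemma}

\begin{proof}
It is enough to evaluate on loops. A loop in $W_1$ lifts to a path in $E\times B\cdot R_1$ from a point $(e,hx)$ to $(ue,uhx)$, where $h\in B$, $x\in R_1$, and $u\in B(\Lambda)\subseteq U$. The value of $\alpha_i$ on the loop is $a_i(u)$.

By \eqref{eq:stab}, Lemma~\ref{lem:disjoint} applies with $T=R_1$ and the subgroup
\[
H=\{g\in B\mid\deg g_{12}\le1\}.
\]
Since $hx$ and $uhx$ are joined by a path in $G\cdot R_1$, we have $hH=uhH$. Thus $(h^{-1}uh)_{12}=h_{11}^{-1}h_{22}\,u_{12}$ has degree at most $1$. The same is then true of $u_{12}$, so $a_i(u)=0$.

For $\beta_i$, replace $R_1$ by $R_2$ and the $(1,2)$ entry by the $(2,3)$ entry.
\end{proof}

\section{A Family of Global Classes}\label{sec:global}

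\begin{proposition}\label{prop:global}
For all $i,j\ge2$ there is a class $\Phi_{ij}\in H^2(\Lambda)$ such that
\[
\Phi_{ij}|_A=(a_i\smile b_j)|_A
\]
for every subgroup $A\le B(\Lambda)$ that fixes a vertex of $S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:vanish}, $\alpha_i$ lifts to $H^1(W,W_1)$ and $\beta_j$ lifts to $H^1(W,W_2)$. The relative cup product \cite[Section 3.2]{Hat} then lifts $\alpha_i\smile\beta_j$ to $H^2(W,W_1\cup W_2)$. So $\alpha_i\smile\beta_j$ restricts to zero on $W_1\cup W_2$.

Extend $\alpha_i\smile\beta_j$ by zero on the components of $M(S)$ outside $W$. The resulting class in $H^2(M(S))$ restricts to zero on
\[
M(R_1)\cup M(R_2)=M(S)\cap M(S').
\]
By the Mayer--Vietoris sequence of $M=M(S)\cup M(S')$, it is the restriction of a class $\Phi_{ij}\in H^2(M)=H^2(\Lambda)$.

Now let $A\le B(\Lambda)$ fix a vertex $y\in S$. Then $e\mapsto(e,y)$ induces a map $f\colon A\backslash E\to W$. Its composites with $W\hookrightarrow M$ and with $\pi$ are maps of classifying spaces that induce the inclusions $A\le\Lambda$ and $A\le B(\Lambda)$. Therefore $\Phi_{ij}|_A=f^*(\alpha_i\smile\beta_j)=(a_i\smile b_j)|_A$.
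\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the matrix with ones on the superdiagonal and zeros elsewhere. For $i\ge2$, the matrices $u_i=I+t^iN$ lie in $B(\Gamma)$, and they commute because they are polynomials in $N$. Fix $r\ge3$ and let $A=\langle u_2,\dots,u_r\rangle$. This group fixes the vertex $x_{r,r}$ of $S$.

We have $a_i(u_k)=b_i(u_k)=\delta_{ik}$. So $A\cong\Z^{r-1}$, the classes $a_i$ and $b_i$ agree on $A$, and $a_2,\dots,a_r$ restrict to a basis of $H^1(A)$. Hence $H^2(A)=\bigwedge^2H^1(A)$ is spanned by the classes $(a_i\smile b_j)|_A$ with $2\le i<j\le r$. By Lemma~\ref{lem:gamma} and Proposition~\ref{prop:global}, the restriction map $H^2(\Gamma)\to H^2(A)$ is onto. Thus
\[
\dim H^2(\Gamma;\Q)\ge\binom{r-1}{2}\qquad\text{for every }r\ge3.\qedhere
\]
\end{proof}

\subsection{The Whole Group and Higher Rank}
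The group $\SL_3(\Z[t])$ fails the hypothesis $B(\Lambda)\subseteq U$, because it contains diagonal matrices with entries $\pm1$. These are the signs behind the cancellation in \cite[Remark 9.7]{Gor}. We remove them by passing to a conjugate. The choice is in the spirit of Cohn's non-elementary matrix in $\SL_2(\Z[t])$ \cite{Cohn}, a unipotent matrix whose fixed vector has entries generating a non-principal ideal.

From now on $G$, $B$, $U$, and $N$ denote the $n\times n$ versions of the objects above. Put $s=t/3$, let $g\in G$ be the identity matrix with its first column replaced by $v=(1,s,\dots,s^{n-1})^T$, and let
\[
\Lambda=g^{-1}\SL_n(\Z[t])\,g\le\SL_n(\Z[s])\le G.
\]

\begin{lemma}\label{lem:conjugate}
We have $B(\Lambda)\subseteq\pm U$, and $B(\Lambda)\subseteq U$ if $n$ is odd. Moreover, $I+9^{n-1}t^iN\in\Lambda$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $h=g^{-1}\gamma g\in B(\Lambda)$. Its diagonal entries are units of $\Z[s]$, hence $\pm1$, and $\gamma v=h_{11}v$. Apply the reduction $\Z[s]\to\mathbb{F}_3[s]$. It kills $t=3s$, so $\bar\gamma$ has constant entries. Comparing coefficients of $1,s,\dots,s^{n-1}$ in $\bar\gamma\bar v=h_{11}\bar v$ gives $\bar\gamma=h_{11}I$, and so $\bar h=h_{11}I$. As $1\ne-1$ in $\mathbb{F}_3$, all diagonal entries of $h$ are equal. If $n$ is odd, then $\det h=1$ forces them to be $1$.

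The last claim holds because $3^{n-1}g$ and $3^{n-1}g^{-1}$ have entries in $\Z[t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By the transfer, restriction to a finite index subgroup is injective on rational cohomology \cite[Section III.9]{Br}. So it suffices to treat $\Lambda\cong\SL_n(\Z[t])$. Let $A\cong\Z^{r-1}$ be generated by the matrices $I+9^{n-1}t^iN$ with $2\le i\le r$. For $n=3$ and $d=2$, Lemma~\ref{lem:conjugate} lets us repeat the proof of Theorem~\ref{thm:main} with this $A$.

In general, Soul\'e's theorem holds for $\SL_n$ with the sector $\Sect=[0,\infty)^{n-1}$, in which the vertex $\diag(t^{m_1},\dots,t^{m_n})\cdot x_0$ has coordinates $p_k=m_k-m_{k+1}$. Define subcomplexes
\[
S=\{\min\nolimits_kp_k\ge1\},\qquad S'=\{\min\nolimits_kp_k\le1\},\qquad R_k=S\cap\{p_k=1\}.
\]
As in \eqref{eq:stab}, an element of $G$ fixing a vertex of $S$ lies in $B$, and its $(k,k+1)$ entry has degree at most $p_k$. So Section~\ref{sec:space} gives a cusp $W$ with sides $W_1,\dots,W_{n-1}$.

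For $u\in\pm U$, let $a_{k,i}(u)$ be the coefficient of $t^i$ in $u_{k,k+1}/u_{kk}$. This is a homomorphism, so it defines a class in $H^1(B(\Lambda))$. The proof of Lemma~\ref{lem:vanish}, applied to $R_k$ and the $(k,k+1)$ entry, shows that $\pi^*a_{k,i}$ restricts to zero on $W_k$ when $i\ge2$. Given $2\le i_1<\dots<i_d\le r$, put
\[
c=(a_{1,i_1}\smile\dots\smile a_{n-1,i_{n-1}})\smile(a_{1,i_n}\smile\dots\smile a_{1,i_d}),
\]
where the second factor is omitted if $d=n-1$. The relative cup product shows that $\pi^*c$ restricts to zero on $W_1\cup\dots\cup W_{n-1}$. The last two paragraphs of the proof of Proposition~\ref{prop:global} then give a class in $H^d(\Lambda)$ that agrees with $c$ on $A$, since $A$ fixes the vertex $(r,\dots,r)$ of $S$.

On $A$, the class $a_{k,i}$ does not depend on $k$, and $a_{1,2},\dots,a_{1,r}$ form a basis of $H^1(A)$. So the classes $c|_A$ span $H^d(A)$, and $\dim H^d(\Lambda)\ge\binom{r-1}{d}$ for every $r>d$.
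\end{proof}

\end{document}
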